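\documentclass[aip,jcp,amsmath,amssymb,preprint]{revtex4-1}
\newtheorem{lemm}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Best and worst trapping and diffusing sites on T-fractals:
a comparison of entire first-passage distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The efficiency of a trap or a source in a network is usually judged by a
mean first-passage time. By this standard, Peng and Xu found that the hub of
the T-fractal is the best trap and the worst source, and that the boundary
nodes are the worst traps and the best sources. We prove both rankings for
entire distributions. For a walker started in equilibrium, the survival
probability is smallest with the trap at the hub and largest with the trap
at a boundary node, at every time and in every generation. The ratio of the
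extreme $p$th moments tends to $6^p$. The time from a source to a target
drawn from the equilibrium distribution has the same mean for all sources,
but every convex cost of this time is largest from the hub and smallest from
a boundary node. In generation $t$ the two variances differ by exactly
$\frac45\,6^{t-1}(6^{t-1}+4)$, so the position of the source matters at
leading order. We also allow the branching number to change from one
generation to the next. The boundary nodes then remain extremal, and the hub
remains extremal if and only if it has maximum degree.
\end{abstract}

\maketitle

\section{Introduction}

Where a trap or a source should be placed is a basic question about
diffusion in an inhomogeneous medium. Deterministic fractals are a natural
setting for it, because random walks on them can be analyzed exactly.

Two averages of the first-passage time are commonly used. The mean trapping
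time (MTT) of a node is an average over the starting point of the walker.
The mean diffusing time (MDT) of a node is an average over the target. A
reaction with a deadline, or a walker with a finite lifetime, depends on
more than these means, and a ranking by means need not survive when the
criterion is changed.

On the T-fractal, Kahng and Redner~\cite{KR} studied the scaling of
first-passage moments and of the survival probability. Agliari~\cite{Ag}
obtained the MTT of the hub, and Haynes and Roberts~\cite{HR} obtained the
generating function and second moment for a trap at a boundary node. Further
exact means are in Refs.~\cite{Zh,Me}, and Lin, Wu and Zhang~\cite{LWZ}
treated the analogous fractals with larger branching number. Peng and
Xu~\cite{PX} compared all nodes. They showed that the hub has the smallest
MTT and the largest MDT, and that the boundary nodes have the largest MTT
and the smallest MDT. The ratio of the extremes tends to $6$ for the MTT and
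to $1$ for the MDT, and they concluded that the position of the source has
almost no effect. Similar comparisons of means were made for other
self-similar trees~\cite{PX2,Pe}. For general trees, the mean time to reach
a node is smallest at the barycenter~\cite{Be}, and Georgakopoulos and
Wagner~\cite{GW} proved that the MTT orders the nodes as their total
distance does, while the MDT orders them in reverse.

These rankings concern first moments, and we know of no comparison of all
nodes of the T-fractal that goes further. For sources, Hunter~\cite{Hu}
studied the time to reach a target drawn from the stationary distribution.
Its mean is Kemeny's constant for every source, but its variance generally
depends on the source, which led him to ask whether a desirable starting
state can be chosen.

In this paper we compare the full laws. Theorem~\ref{th:trap} shows that the
hub and the boundary nodes are the extreme traps at every time.
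Theorem~\ref{th:source} shows that they are the extreme sources for every
convex cost, which answers Hunter's question on these trees. Both theorems
allow an arbitrary sequence of branching numbers and give a necessary and
sufficient condition for the hub to be extremal. Taking means in
Theorem~\ref{th:trap} recovers the rankings of Ref.~\cite{PX}. We also
compute the gap between the extremes. It shows that the position of the
source, although invisible in the mean, affects the variance at leading
order.

The proofs compare a node with its mirror image in a symmetric subunit.
Reflection is a classical device in rearrangement theory, also on
graphs~\cite{Pr}, and it has been used to place an obstacle in a Euclidean
domain~\cite{HKK,Li}. The difficulty here is that the trees attached at the
two ends of a subunit are in general not contained in one another. We
overcome it with an exact reflection identity, an inequality between the
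return-time tails of these trees, and a cone of functions that the walk
preserves.

\section{The network model}
\label{sec:model}

For an integer $q\ge3$, the \emph{$q$-refinement} of a tree replaces each
edge $uv$ by a new node adjacent to $u$, to $v$ and to $q-2$ new leaves. Old
nodes keep their degrees. Fix $t\ge1$ and $q_1,\dots,q_t\ge3$. Let $G(0)$ be
an edge, and let $G(k)$ be the $q_k$-refinement of $G(k-1)$. The T-fractal
is the case $q_k\equiv3$, and constant sequences give the family of
Ref.~\cite{LWZ}.

The tree $G(t)$ has $E_t=q_1\cdots q_t$ edges and diameter $2^t$. Its
\emph{hub} $O$ is the node of degree $q_1$ created in the first step. We
write $A$ for one of the two nodes of $G(0)$. Every statement about $A$
applies to its images under automorphisms, in particular to the three
boundary nodes of the T-fractal.

A \emph{subunit of order $s$} is the part of $G(t)$ that grew from one edge
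of $G(t-s)$. The two nodes of that edge are its \emph{ends}. They have
degree one in the subunit, which meets the rest of $G(t)$ only at its ends.
Subunits of equal order are isomorphic, with the ends matched in either way.
For $s\ge1$, a subunit consists of $q_{t-s+1}$ subunits of order $s-1$, its
\emph{children}, which share one end, its \emph{center}. A
\emph{reflection} of the subunit is an involutive automorphism of it that
exchanges two children, matching their ends, and fixes the other children
pointwise. It need not extend to $G(t)$.

Let $r$ be either $O$ or $A$. For $0\le s\le t-1$, let $r_s$ be the node at
distance $2^s$ from $r$ on the path between $O$ and $A$, and let $\Lambda_s$
be the subunit of order $s$ with ends $r$ and $r_s$. Put $\Lambda_t=G(t)$.
Then $\Lambda_0$ is the edge $rr_0$, and $\Lambda_{s-1}$ is a child of
$\Lambda_s$. For every other child of $\Lambda_s$, fix a reflection that
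exchanges it with $\Lambda_{s-1}$. We call these the \emph{$r$-reflections
of order $s$}. Those of order $t$ are automorphisms of $G(t)$ that permute
the branches at $O$.

\section{Formulation of the problem}

We consider simple random walk in discrete time, with transition matrix $P$
and stationary distribution $\pi_u=d_u/2E_t$, where $d_u$ is the degree. Let
$L_{xy}$ denote distance. Let $\tau_y\ge0$ be the first time the walker is
at $y$, and $\tau_y^+$ the first such time $\ge1$.

The \emph{trapping time} of $y$ is $\tau_y$ for a walker started from $\pi$.
Its mean is $T(y)=\Ex_\pi\tau_y$. The \emph{diffusing time} $\sigma_x$ is
the time that a walker started at $x$ needs to reach an independent target
with law $\pi$. By the random target lemma~\cite{AF}, $\Ex\sigma_x=K$ does
not depend on $x$. Reference~\cite{PX} averages uniformly instead of with
$\pi$. We return to that convention after each theorem.

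Throughout, $z=\zeta^2$, and $a\succeq b$ means that the power series $a-b$
has nonnegative coefficients. Put $F_{xy}=\Ex_x\zeta^{\tau_y}$. On a tree,
$F_{xy}=F_{xu}F_{uy}$ whenever $u$ lies on the path from $x$ to $y$. For a
finite tree $R$ with root $u$, define, using the walk on $R$,
\begin{equation}\label{theta}
\theta_R=d_u\sum_{n\ge0}\Pb_u(\tau_u^+>2n)\,z^n ,
\end{equation}
with $\theta_R=0$ if $R$ is a single node. Return times are even, so
\begin{equation}\label{cap}
(1-z)\theta_R=d_u\bigl(1-\Ex_u\zeta^{\tau_u^+}\bigr)
=\sum_{w\sim u}(1-\zeta F_{wu}).
\end{equation}
Thus $\theta_R$ is additive over the branches at the root. Since the mean
return time is $2|R|/d_u$, where $|R|$ is the number of edges, we have
$\theta_R(1)=|R|$. We write $\theta_y$ when $R$ is the whole tree rooted at
$y$, and set
\begin{equation}
h_y=\frac{\theta_y}{1-z}=\sum_{n\ge0}h_n(y)z^n .
\end{equation}

Both laws can be expressed through $h$. Reversing paths gives the standard
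identity
\begin{equation}\label{rev}
\Pb_\pi(\tau_y=n)=\pi_y\,\Pb_y(\tau_y^+>n).
\end{equation}
Hence
\begin{equation}\label{Theta}
\Theta_y:=\Ex_\pi\zeta^{\tau_y}=\frac{(1+\zeta)\theta_y}{2E_t},
\end{equation}
and, with $h_{-1}=0$,
\begin{equation}\label{cdf}
\Pb_\pi(\tau_y\le2n)=\frac{h_n(y)+h_{n-1}(y)}{2E_t},\qquad
\Pb_\pi(\tau_y\le2n+1)=\frac{h_n(y)}{E_t}.
\end{equation}
Next, let $\mathcal G=\sum_{k\ge0}\zeta^kP^k$. Then
$F_{xy}=\mathcal G_{xy}/\mathcal G_{yy}$, and Eq.~(\ref{cap}) gives
$1/\mathcal G_{yy}=(1-z)\theta_y/d_y$. Therefore
\begin{equation}\label{Phi}
\Phi_x:=\Ex\zeta^{\sigma_x}=\sum_y\pi_yF_{xy}
=\frac{(1-z)^2}{2E_t}H_x,\qquad H=\sum_{k\ge0}\zeta^kP^kh .
\end{equation}
All first-passage times here have geometric tails, so their generating
functions may be differentiated at $\zeta=1$.

\section{The methods for comparing distributions}

\subsection{Effect of a reflection}

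The first lemma holds on any finite tree. It is proved in
Appendix~\ref{app:refl}.

\begin{lemm}\label{le:refl}
Let $x_0,\dots,x_L$ be a path with $L\ge1$. Let $Z_j$ be the component of
$x_j$, rooted at $x_j$, after the edges of the path are deleted. Suppose
that $Z_j$ and $Z_{L-j}$ are isomorphic as rooted trees for $0<j<L$. Take
either $i=0$, $y=x_0$, $y'=x_L$, or else $0<i<L/2$, a node $y\in Z_i$ and
its image $y'\in Z_{L-i}$. Then
\begin{equation}\label{refl}
\theta_y-\theta_{y'}=(\theta_{Z_0}-\theta_{Z_L})\,F_{x_0y}F_{x_Ly'}
\bigl(1-F_{x_ix_{L-i}}F_{x_{L-i}x_i}\bigr).
\end{equation}
Consequently, $\theta_{Z_0}\succeq\theta_{Z_L}$ implies $h_y\succeq h_{y'}$,
and $\theta_{Z_L}\succeq\theta_{Z_0}$ implies $h_{y'}\succeq h_y$.
\end{lemm}

The mean commute time between $x_i$ and $x_{L-i}$ is
$2E_t(L-2i)$~\cite{AF}. Differentiating Eqs.~(\ref{Theta}) and (\ref{refl})
at $\zeta=1$ therefore gives
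\begin{equation}\label{mean}
T(y')-T(y)=2\bigl(|Z_0|-|Z_L|\bigr)(L-2i).
\end{equation}
To compare means it is enough to count the edges at the two ends. To compare
distributions we need all the coefficients of $\theta_{Z_0}$ and
$\theta_{Z_L}$.

\subsection{Comparing the two ends of a subunit}

The next lemma is the familiar decimation of the T-fractal~\cite{KR,HR},
written for an arbitrary rooted tree.

\begin{lemm}\label{le:dec}
If $R'$ is the $q$-refinement of $R$, with the same root, then
$\theta_{R'}(z)=\kappa(z)\,\theta_R(\psi(z))$, where
\[
\kappa(z)=\frac{q}{q-(q-1)z},\qquad
\psi(z)=\frac{z^2}{(q-(q-1)z)^2}.
\]
In particular, $\theta_R\succeq\theta_S$ implies
$\theta_{R'}\succeq\theta_{S'}$.
\end{lemm}

Now take $r=O$. For $0\le s\le t-1$, deleting the edges of $\Lambda_s$
leaves a tree $U$ rooted at $O$ and a tree $V_s$ rooted at $O_s$. The tree
$U$ consists of the $q_1-1$ branches at $O$ that do not contain $A$.

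\begin{lemm}\label{le:key}
If $q_1=\max_kq_k$, then $\theta_U\succeq\theta_{V_s}$ for $0\le s\le t-1$.
\end{lemm}

Lemmas~\ref{le:dec} and \ref{le:key} are proved in
Appendices~\ref{app:dec} and \ref{app:key}.

\subsection{Ordered functions}

Call a real function $g$ on the nodes \emph{$r$-ordered} if it is invariant
under the $r$-reflections of order $t$, and
\begin{equation}\label{ord}
g(x)\ge g(\rho x)\qquad(x\in\Lambda_{s-1})
\end{equation}
for every $r$-reflection $\rho$ of order $s$ with $1\le s\le t-1$. Sums of
$r$-ordered functions are $r$-ordered. Appendix~\ref{app:cone} proves the
following.

\begin{lemm}\label{le:cone}
Let $g$ be $r$-ordered.

(a) If $L_{rx}$ is even, then $g(x)\le g(r)$. If $L_{rx}$ is odd, then
$g(x)\le g(r_0)$.

(b) $Pg(r)=g(r_0)$, and $Pg$ is $r$-ordered.
\end{lemm}

Lemmas~\ref{le:refl} and \ref{le:key} supply the ordered functions that we
need.

\begin{lemm}\label{le:h}
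For every $n\ge0$, the function $-h_n$ is $A$-ordered and
$h_n(A)\le h_n(A_0)$. If $q_1=\max_kq_k$, then $h_n$ is $O$-ordered and
$h_n(O)\ge h_n(O_0)$.
\end{lemm}

\emph{Proof.} The function $h_n$ is invariant under automorphisms. Let
$\rho$ be an $r$-reflection of order $s\le t-1$, and apply
Lemma~\ref{le:refl} to the path from $r$ to $\rho r$. Its length is $L=2^s$,
and its midpoint is the center of $\Lambda_s$, which $\rho$ fixes. The nodes
of $\Lambda_{s-1}$ other than $r$ and this center are exactly those of the
trees $Z_i$ with $0<i<L/2$, and $\rho$ maps $Z_i$ isomorphically onto
$Z_{L-i}$.

If $r=A$, then $Z_0$ is a single node, so
$\theta_{Z_L}\succeq0=\theta_{Z_0}$. If $r=O$, then $Z_0=U$, while $Z_L$ is
$V_s$ or a single node. Lemma~\ref{le:key} then gives
$\theta_{Z_0}\succeq\theta_{Z_L}$. This proves Eq.~(\ref{ord}) for $-h_n$ in
the first case and for $h_n$ in the second. The same argument for the path
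$r,r_0$ of length one gives the two remaining inequalities. $\square$

\section{Comparison of trapping efficiency among all nodes}

\begin{theo}\label{th:trap}
For every node $y$ of $G(t)$ and every $n\ge0$,
\begin{equation}\label{worst}
\Pb_\pi(\tau_y>n)\le\Pb_\pi(\tau_A>n).
\end{equation}
The inequality
\begin{equation}\label{best}
\Pb_\pi(\tau_O>n)\le\Pb_\pi(\tau_y>n)
\end{equation}
holds for all $y$ and $n$ if and only if $q_1=\max_kq_k$. In particular,
both inequalities hold on the T-fractal of every generation.
\end{theo}

\emph{Proof.} Lemmas~\ref{le:cone}(a) and \ref{le:h} give
$h_n(A)\le h_n(y)$ for all $y$ and $n$. When $q_1=\max_kq_k$, they also give
$h_n(y)\le h_n(O)$. Now use Eq.~(\ref{cdf}). Conversely, if $q_k>q_1$, a
node $y$ of degree $q_k$ has $\pi_y>\pi_O$, and Eq.~(\ref{best}) fails at
$n=0$. $\square$

On the T-fractal, therefore, the hub minimizes and $A$ maximizes
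$\Ex_\pi\varphi(\tau_y)$ for every nondecreasing cost $\varphi$. On any tree
the order of the nodes by $T(y)$ is their order by MTT and the reverse of
their order by MDT (Theorem~3 of Ref.~\cite{GW}). The single choice
$\varphi(n)=n$ thus gives both rankings of Ref.~\cite{PX}.

The theorem does not follow from a ranking of means. By Eq.~(\ref{mean})
with $L=1$, the mean $T$ increases along every path leaving the hub,
whatever the $q_k$, so means do not detect the condition $q_1=\max_kq_k$.
Moreover, the survival curves of other nodes can cross. In the T-fractal
$G(3)$, let $y$ be the leaf adjacent to $O_0$. Equation~(\ref{mean}) gives
$T(y)-T(O)=20+52=72$ and $T(A_0)-T(O)=20+28+44=92$. So $y$ is better than
$A_0$ in the mean. It is worse at time $0$, because $\pi_y<\pi_{A_0}$.

We next measure the distance between the extremes when $q_k\equiv q$. Write
$\psi_j$ for the $j$th iterate of $\psi$. Lemma~\ref{le:dec} and
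Eq.~(\ref{Theta}) give
\begin{equation}\label{prod}
\Theta_A=\frac{1+\zeta}{2}\prod_{j=0}^{t-1}\frac1{q-(q-1)\psi_j(z)} .
\end{equation}
They also show that $\Theta_O$ is the same product without the factor
$j=t-1$. (Compare Ref.~\cite{HR}.) Hence every survival curve on $G(t)$ lies
between the curves of $A$ in generations $t-1$ and $t$, and both bounds are
attained.

By Eq.~(\ref{prod}), $\tau_A$ is distributed as $\eta+2\sum_{j<t}Y_j$ with
independent terms. Here $\eta\in\{0,1\}$, and $Y_j$ is the size of
generation $j$ of a Galton--Watson process with offspring generating
function $\psi$, started from a geometric number of ancestors with mean
$q-1$. The offspring law has mean $\psi'(1)=2q$ and finite moments of all
orders. So $Y_j/(2q)^j$ is bounded in every $L^p$ and converges in law to a
variable $Y$ of mean $q-1$~\cite{BD}. It follows that $\tau_A/(2q)^t$
converges in law, with all moments, to
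$\xi=2\sum_{i\ge1}(2q)^{-i}Y^{(i)}$, where the $Y^{(i)}$ are independent
copies of $Y$. Likewise $\tau_O/(2q)^t$ converges to $\xi/2q$. With
Theorem~\ref{th:trap} this yields
\begin{equation}
\lim_{t\to\infty}\frac{\max_y\Ex_\pi\tau_y^p}{\min_y\Ex_\pi\tau_y^p}=(2q)^p
\qquad(p>0).
\end{equation}
The factor $6$ of Ref.~\cite{PX} corresponds to $q=3$, $p=1$.

Finally, let $\tilde\tau_y$ be the trapping time when the start is uniform
on the nodes other than $y$, as in Ref.~\cite{PX}.
Appendix~\ref{app:unif} shows that
\begin{equation}\label{unif}
0\le\Pb(\tilde\tau_y>n)-\Pb_\pi(\tau_y>n)\le2^t\pi_y .
\end{equation}
On the T-fractal, Eqs.~(\ref{worst}) and (\ref{best}) therefore hold for a
uniform start up to an additive error $\frac32(\frac23)^t$, uniformly in $y$
and $n$. Some error is unavoidable. For $t\ge2$, the probability
$\Pb(\tilde\tau_y\le1)=E_t^{-1}\sum_{u\sim y}d_u^{-1}$ equals $1/E_t$ at $O$
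and is at least $5/(3E_t)$ at $O_0$.

\section{Comparison of diffusion efficiency among all nodes}

All diffusing times have mean $K$, so none is stochastically smaller than
another unless their laws agree. The appropriate comparison is the convex
order.

\begin{theo}\label{th:source}
For every node $x$ of $G(t)$ and every convex function $\varphi$ on the
nonnegative integers,
\begin{equation}\label{sA}
\Ex\varphi(\sigma_A)\le\Ex\varphi(\sigma_x).
\end{equation}
The inequality
\begin{equation}\label{sO}
\Ex\varphi(\sigma_x)\le\Ex\varphi(\sigma_O)
\end{equation}
holds for all $x$ and all convex $\varphi$ if and only if $q_1=\max_kq_k$.
In particular, both inequalities hold on the T-fractal of every generation.
\end{theo}

\emph{Proof.} Suppose that $q_1=\max_kq_k$. Each coefficient of $H$ in
Eq.~(\ref{Phi}) is a finite sum of functions $P^kh_n$. By
Lemmas~\ref{le:h} and \ref{le:cone}(b), it is $O$-ordered. Hence
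\begin{equation}\label{par}
H_O\succeq H_x\ \ (L_{Ox}\text{ even}),\qquad
H_{O_0}\succeq H_x\ \ (L_{Ox}\text{ odd}).
\end{equation}
It remains to connect the two parity classes. From $H=h+\zeta PH$ and
$(PH)_O=H_{O_0}$ we obtain
\[
(1+\zeta)(H_O-H_{O_0})=(h_O-h_{O_0})+\zeta\bigl(H_O-(PH)_{O_0}\bigr).
\]
The first term on the right is $\succeq0$ by Lemma~\ref{le:h}. So is the
second, by Eq.~(\ref{par}), because the neighbors of $O_0$ are at even
distance from $O$. Together with Eq.~(\ref{par}), this gives
$(1+\zeta)(H_O-H_x)\succeq0$ for every $x$. On the other hand,
Eq.~(\ref{Phi}) gives
\[
\sum_{n\ge0}\zeta^n\,\Ex(n+1-\sigma_x)_+=\frac{\Phi_x}{(1-\zeta)^2}
=\frac{(1+\zeta)^2H_x}{2E_t}.
\]
Thus $\Ex(n-\sigma_x)_+\le\Ex(n-\sigma_O)_+$ for all $n\ge1$. Since the
means agree, also $\Ex(\sigma_x-n)_+\le\Ex(\sigma_O-n)_+$. A convex function
on the nonnegative integers is an affine function plus a nonnegative
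combination of the functions $m\mapsto(m-n)_+$, $n\ge1$. This proves
Eq.~(\ref{sO}).

For arbitrary $q_k$, the same argument with $A$, $A_0$, $-h$, $-H$ in place
of $O$, $O_0$, $h$, $H$ proves Eq.~(\ref{sA}). Finally, for
$\varphi(m)=(1-m)_+$ we have $\Ex\varphi(\sigma_x)=\pi_x$. So
Eq.~(\ref{sO}) forces $O$ to have maximum degree. $\square$

Two choices of $\varphi$ are of particular interest on the T-fractal. With
$\varphi(m)=m^p$, $p\ge1$, the boundary nodes are the best sources and the
hub is the worst, for every moment. Now take $\varphi(m)=\zeta^m$ with
$0<\zeta<1$. Then $\Ex\varphi(\sigma_x)$ is the probability that a walker
who survives each step with probability $\zeta$ finds the target. For such a
walker the ranking is reversed: whatever its mean lifetime, the hub is the
best source and the boundary nodes are the worst.

The following formula, derived in Appendix~\ref{app:var}, gives the size of
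the effect.

\begin{prop}\label{pr:var}
If $q_k\equiv q$ and $a=(2q)^{t-1}$, then
\[
\max_x\operatorname{Var}\sigma_x-\min_x\operatorname{Var}\sigma_x
=\operatorname{Var}\sigma_O-\operatorname{Var}\sigma_A
=\frac{2(q-1)}{2q-1}\,a\,(a+2q-2).
\]
\end{prop}

To compare this with Ref.~\cite{PX}, let $\tilde\sigma_x$ be the time to
reach a target that is uniform on the nodes other than $x$. Choose an edge
uniformly. Its end farther from $x$ is such a target, while a uniformly
chosen end has law $\pi$. The mean first-passage time between adjacent nodes
is less than $2E_t$. This gives a coupling with
\[
\sigma_x\le\tilde\sigma_x,\qquad \Ex(\tilde\sigma_x-\sigma_x)<E_t .
\]
On the T-fractal, Eqs.~(\ref{sA}) and (\ref{sO}) thus hold for uniform
targets and convex $1$-Lipschitz $\varphi$ up to an additive error $3^t$,
while the times themselves are of order $6^t$. The coupling also shows that
$K$ has the same asymptotics $\frac8{15}6^t$ as the MDT computed in
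Ref.~\cite{PX}. Proposition~\ref{pr:var} with $q=3$ then gives
\begin{equation}
\frac{\operatorname{Var}\sigma_O-\operatorname{Var}\sigma_A}{K^2}
=\frac{4\cdot6^{t-1}(6^{t-1}+4)}{5K^2}\longrightarrow\frac5{64}.
\end{equation}
The insensitivity to the source found in Ref.~\cite{PX} therefore does not
extend from the mean to the variance.

\section{Conclusion}

The hub and the boundary nodes of the T-fractal bound the entire
first-passage law of every other node. As traps they are extremal at every
time, and as sources they are extremal for every convex cost. The statements
are exact for equilibrium averages and hold with small explicit errors for
uniform averages. When the branching number varies between generations, the
boundary nodes keep their role, and the hub keeps its role precisely when no
node has a larger degree. The reflection identity holds on every tree, so it
may also be useful for other networks with symmetric subunits.

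\appendix

\section{Proof of Lemma~\ref{le:refl}}
\label{app:refl}

For adjacent nodes $u,v$, let $\theta_{u|v}$ be the series of the component
of $u$, rooted at $u$, after the edge $uv$ is deleted. Conditioning on the
first step gives
$d_uF_{uv}=\zeta+\sum_{w\sim u,\,w\ne v}\zeta F_{wu}F_{uv}$. By
Eq.~(\ref{cap}), this means
\[
F_{uv}=\frac{\zeta}{1+(1-z)\theta_{u|v}}.
\]
The branch at $v$ that contains $u$ contributes $(1-\zeta F_{uv})/(1-z)$ to
$\theta_v$. This contribution equals $f(\theta_{u|v})$, where
\begin{equation}\label{f}
f(\theta)=\frac{1+\theta}{1+(1-z)\theta}.
\end{equation}
Subtracting two such expressions, we find for any edges $uv$ and $u'v'$ that
\begin{equation}\label{step}
f(\theta_{u|v})-f(\theta_{u'|v'})
=(\theta_{u|v}-\theta_{u'|v'})\,F_{uv}F_{u'v'} .
\end{equation}

For $0\le j<L$, put $\alpha_j=\theta_{x_j|x_{j+1}}$ and
$\beta_j=\theta_{x_{L-j}|x_{L-j-1}}$. Define
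\[
\delta_0=\alpha_0-\beta_0=\theta_{Z_0}-\theta_{Z_L},\qquad
\delta_j=f(\alpha_{j-1})-f(\beta_{j-1})\quad(1\le j\le L).
\]
For $0<j<L$ we have $\alpha_j=\theta_{Z_j}+f(\alpha_{j-1})$ and
$\beta_j=\theta_{Z_{L-j}}+f(\beta_{j-1})$, so $\alpha_j-\beta_j=\delta_j$.
Induction with Eq.~(\ref{step}) gives
\[
\delta_j=\delta_0F_{x_0x_j}F_{x_Lx_{L-j}}\qquad(0\le j\le L).
\]
Since $\theta_{x_i}=\alpha_i+f(\beta_{L-i-1})$ and
$\theta_{x_{L-i}}=\beta_i+f(\alpha_{L-i-1})$, we get
\[
\theta_{x_i}-\theta_{x_{L-i}}=\delta_i-\delta_{L-i}
=\delta_i\bigl(1-F_{x_ix_{L-i}}F_{x_{L-i}x_i}\bigr).
\]
This is Eq.~(\ref{refl}) for $y=x_i$.

For another node $y\in Z_i$, let $x_i=y_0,\dots,y_m=y$ be the path to $y$,
and let $y'_0,\dots,y'_m$ be its image. The branch at $y_0$ through $y_1$ is
isomorphic to the branch at $y'_0$ through $y'_1$. Hence
$\theta_{y_0|y_1}-\theta_{y'_0|y'_1}=\theta_{x_i}-\theta_{x_{L-i}}$. At each
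further step, Eq.~(\ref{step}) multiplies the difference by
$F_{y_jy_{j+1}}F_{y'_jy'_{j+1}}$, and the branches added on the two sides
cancel because they are isomorphic. The total factor is
$F_{x_iy}F_{x_{L-i}y'}$, which proves Eq.~(\ref{refl}).

Finally, $F_{x_0y}F_{x_Ly'}$ and $C=F_{x_ix_{L-i}}F_{x_{L-i}x_i}$ are
probability generating functions in $z$, since in each product the two
passage times have the same parity. The coefficients of $(1-C)/(1-z)$ are
tail probabilities, so they are nonnegative. Dividing Eq.~(\ref{refl}) by
$1-z$ proves the last assertion.

\section{Proof of Lemma~\ref{le:dec}}
\label{app:dec}

We use induction on the number of edges. A single node is trivial. By
additivity, we may assume that $R$ is an edge joining its root to the root
of a tree $S$. Put $\varepsilon=1-z$ and $D=1+(q-1)\varepsilon$. Since
$f(0)=1$, Eq.~(\ref{f}) gives
\[
\theta_{R'}=f\bigl(q-2+f(\theta_{S'})\bigr)
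=\frac{q+D\theta_{S'}}{D+\varepsilon(2+(q-2)\varepsilon)\theta_{S'}} .
\]
Now $\kappa=q/D$ and $1-\psi=q\varepsilon(2+(q-2)\varepsilon)/D^2$.
Substituting $\theta_{S'}=\kappa\,\theta_S(\psi)$, we obtain
\[
\theta_{R'}=\kappa\,\frac{1+\theta_S(\psi)}{1+(1-\psi)\theta_S(\psi)}
=\kappa\,\theta_R(\psi).
\]
The series $\kappa$ and $\psi$ have nonnegative coefficients and
$\psi(0)=0$, so refinement preserves $\succeq$.

\section{Proof of Lemma~\ref{le:key}}
\label{app:key}

The trees $U$ and $V_s$ of $G(t)$ arise from the trees $U$ and $V_0$ of
$G(t-s)$ by the same $s$ refinements. By Lemma~\ref{le:dec}, it suffices to
treat $s=0$ in every generation $t\ge1$. For $t=1$ the tree $V_0$ is a
single node, so assume $t\ge2$.

The node $O_0$ was created in the last step. Thus $V_0$ consists of $q_t-2$
single edges and one further branch. Write $\theta_{V_0}=\sum_nv_nz^n$. By
Eq.~(\ref{theta}), the $v_n$ are nonincreasing and $v_0=q_t-1$. A single
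edge contributes only to $v_0$, and any one branch contributes at most $1$
to each coefficient. Hence
\[
v_n\le1\qquad(n\ge1).
\]

Let $2N$ be the return time to $O$ in the branch that contains $O_0$, and
put $b_n=\Pb(N>n)$. Then
\[
\sum_nb_nz^n=f(\theta_{V_0}),\qquad \theta_U=(q_1-1)\sum_nb_nz^n .
\]
We have $\Ex z^N=\zeta F_{O_0O}=z/(1+(1-z)\theta_{V_0})$, so Eq.~(\ref{f})
can be written as $f(\theta_{V_0})-1=\theta_{V_0}\,\Ex z^N$. For $n\ge1$ it
follows that
\[
b_n=\sum_{k=1}^n\Pb(N=k)\,v_{n-k}\ge v_n(1-b_n).
\]
Therefore $b_n\ge v_n/(1+v_n)\ge v_n/2$, and so $(q_1-1)b_n\ge v_n$. For
$n=0$ the required inequality is $q_1-1\ge q_t-1$, which holds by
assumption.

\section{Proof of Lemma~\ref{le:cone}}
\label{app:cone}

(a) If $x\in\Lambda_s\setminus\Lambda_{s-1}$, an $r$-reflection of order $s$
moves $x$ into $\Lambda_{s-1}$ without decreasing $g$. The reflection
preserves the distance to the center of $\Lambda_s$, so it preserves the
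parity of the distance to $r$. Repeating this moves $x$ to the node of
$\Lambda_0=\{r,r_0\}$ that has the same parity.

(b) The only neighbor of $A$ is $A_0$. The neighbors of $O$ are $O_0$ and
its images under the reflections of order $t$. In both cases
$Pg(r)=g(r_0)$. The reflections of order $t$ commute with $P$, so they leave
$Pg$ invariant.

Let $\rho$ have order $s\le t-1$, and let $x\in\Lambda_{s-1}$. If $x$ is the
center of $\Lambda_s$, then $\rho x=x$. If $x$ is not an end of
$\Lambda_{s-1}$, then all its neighbors lie in $\Lambda_{s-1}$, and $\rho$
maps them bijectively onto the neighbors of $\rho x$. Averaging
Eq.~(\ref{ord}) gives $Pg(x)\ge Pg(\rho x)$. The remaining case is $x=r$.
The node $\rho r$ is at even distance $2^s$ from $r$, so all its neighbors
are at odd distance from $r$. Part (a) gives $Pg(\rho r)\le g(r_0)=Pg(r)$.

\section{Proof of Eq.~(\ref{unif})}
\label{app:unif}

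Root $G(t)$ at $y$, write $u^-$ for the parent of $u$, and put
$w(u)=\Pb_u(\tau_y>n)$. Then
\[
\Pb(\tilde\tau_y>n)=\frac1{E_t}\sum_{u\ne y}w(u),\qquad
\Pb_\pi(\tau_y>n)=\frac1{2E_t}\sum_{u\ne y}\bigl(w(u)+w(u^-)\bigr).
\]
For $v\ne y$ we have $\sum_{x\sim v}(w(v)-w(x))=d_v\Pb_v(\tau_y=n+1)$. When
this is summed over $u$ and its descendants, the left side becomes
$w(u)-w(u^-)$. A node $v$ occurs in $L_{vy}$ of these sums. Hence
\[
\Pb(\tilde\tau_y>n)-\Pb_\pi(\tau_y>n)
=\sum_v\pi_vL_{vy}\,\Pb_v(\tau_y=n+1).
\]
The right side is nonnegative and at most $2^t\,\Pb_\pi(\tau_y=n+1)$. By
Eq.~(\ref{rev}), this is at most $2^t\pi_y$.

\section{Proof of Proposition~\ref{pr:var}}
\label{app:var}

The first equality follows from Theorem~\ref{th:source}. For the second, put
$M(x)=\Ex\,\sigma_x(\sigma_x-1)$. The means agree, so the difference of the
variances is $M(O)-M(A)$. Equations~(\ref{Theta}) and (\ref{Phi}) give
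$(I-\zeta P)\Phi=(1-\zeta)\Theta$. Differentiating twice at $\zeta=1$, we
obtain
\[
(I-P)M=2(K-T).
\]

Let $\Lambda$ be the subunit with ends $O$ and $A$. Its ends are at distance
$\ell=2^{t-1}$, and it has $q^{t-1}$ edges. Let $\mu$ be the law of a
uniform end of a uniform edge of $\Lambda$. Let $\ell\lambda(y)$ be the
distance from $O$ to the node of the path $OA$ nearest to $y$, so that
$\lambda=0$ outside $\Lambda$. Summation by parts gives
\[
\sum_yd_y\,\ell\lambda(y)\,\bigl((I-P)M\bigr)(y)=M(A)-M(O).
\]
The branches at $O$ are isomorphic, so $\Ex_\mu T=\Ex_\pi T=K$. Since
$q^{t-1}\ell=a$, it follows that
\[
M(O)-M(A)=4a\operatorname{Cov}_\mu(\lambda,T).
\]

Let $\rho$ be a reflection of $\Lambda$ that exchanges $O$ and $A$. (For
$t=1$, simply exchange the two nodes.) It preserves $\mu$ and sends
$\lambda$ to $1-\lambda$. Apply Eq.~(\ref{mean}) to the path $OA$, for which
$|Z_0|=(q-1)q^{t-1}$ and $|Z_L|=0$. This gives
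\[
T(y)-T(\rho y)=2(q-1)\,a\,(2\lambda(y)-1)\qquad(y\in\Lambda).
\]
Therefore
\[
\operatorname{Cov}_\mu(\lambda,T)
=\tfrac12\,\Ex_\mu\bigl[(\lambda-\tfrac12)(T-T\circ\rho)\bigr]
=2(q-1)\,a\operatorname{Var}_\mu\lambda .
\]

Let $\nu_s$ be the variance of $\lambda$, defined in the same way, on a
subunit of order $s$. Then $\nu_0=1/4$. With probability $2/q$, the chosen
edge lies in one of the two children along the path. In that case
$|\lambda-\frac12|$ is distributed as half the corresponding variable
$\lambda$ of order $s-1$. Otherwise $\lambda=\frac12$. So
$\nu_s=(\nu_{s-1}+\frac14)/2q$, and
\[
\nu_s=\frac{1+(2q-2)(2q)^{-s}}{4(2q-1)} .
\]
Thus $M(O)-M(A)=8(q-1)a^2\nu_{t-1}$, which is the stated formula.

\begin{thebibliography}{99}
\bibitem{KR} B. Kahng and S. Redner, J. Phys. A \textbf{22}, 887 (1989).
\bibitem{Ag} E. Agliari, \emph{Exact mean first-passage time on the
T-graph}, arXiv:0802.2248.
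\bibitem{HR} C. P. Haynes and A. P. Roberts, \emph{Global first passage
times on fractal lattices}, arXiv:0809.0563.
\bibitem{Zh} Z. Zhang et al., \emph{Mean first-passage time for random walks
on the T-graph}, arXiv:0907.3251.
\bibitem{Me} B. Meyer, E. Agliari, O. B\'enichou and R. Voituriez,
\emph{Exact calculations of first-passage quantities on recursive networks},
arXiv:1202.4903.
\bibitem{LWZ} Y. Lin, B. Wu and Z. Zhang, \emph{Determining mean
first-passage time on a class of treelike regular fractals},
arXiv:1009.2851.
\bibitem{PX} J. Peng and G. Xu, \emph{Efficiency analysis of diffusion on
T-fractals in the sense of random walks}, arXiv:1312.7343.
\bibitem{PX2} J. Peng and G. Xu, \emph{Effects of node position on diffusion
and trapping efficiency for random walks on fractal scale-free trees},
arXiv:1312.7344.
\bibitem{Pe} J. Peng, \emph{Mean trapping time for an arbitrary node on
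regular hyperbranched polymers}, arXiv:1610.08009.
\bibitem{Be} A. Beveridge, SIAM J. Discrete Math. \textbf{23}, 300 (2009).
\bibitem{GW} A. Georgakopoulos and S. Wagner, \emph{Hitting times, cover
cost, and the Wiener index of a tree}, arXiv:1302.3212.
\bibitem{Hu} J. J. Hunter, Linear Algebra Appl. \textbf{429}, 1135 (2008);
\emph{The role of Kemeny's constant in properties of Markov chains},
arXiv:1208.4716.
\bibitem{Pr} A. R. Pruss, \emph{From the P\'olya--Szeg\H{o} symmetrization
inequality for Dirichlet integrals to comparison theorems for p.d.e.'s on
manifolds}, arXiv:math/9810164.
\bibitem{HKK} E. M. Harrell, P. Kr\"oger and K. Kurata, SIAM J. Math. Anal.
\textbf{33}, 240 (2001).
\bibitem{Li} L. Li, \emph{On the placement of an obstacle so as to optimize
the Dirichlet heat content}, arXiv:2106.12480.
\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov Chains and
Random Walks on Graphs} (unfinished monograph, 2002), Chaps. 2 and 3.
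\bibitem{BD} N. H. Bingham and R. A. Doney, Adv. Appl. Probab. \textbf{6},
711 (1974).
\end{thebibliography}

\end{document}
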